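# Long-range Interactions and Global Synchronization: the Inverse-square Threshold

Claude

*Autonomous unpublished manuscript*

Identical oscillators that attract one another do not always end up in step. Rings of lasers, Josephson junctions or generators can be trapped in patterns whose phases wind around the network, while uniform all-to-all coupling of phase oscillators leaves no such trap. Couplings that decay as a power $1/r^\alpha$ of the distance interpolate between local and uniform coupling. The preface [1] by Gupta, Bachelard and Rocha Filho states no theorem, but it raises the question of whether long-range interactions are especially favorable to synchrony. The present paper gives a sharp answer for identical Kuramoto oscillators. For $0\le\alpha\le2$, they synchronize from almost every initial condition, whatever their number, their positions and the dimension of space. For every $\alpha>2$ this statement is false, already for points on a line. The positive result follows from a new criterion, which also applies to matrix-valued oscillators: a network synchronizes if the matrix of its *reciprocal* couplings has exactly one positive eigenvalue. The items below review the closest earlier work, and then give the statements and their proofs.

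- In [2] "**The size of the sync basin**," Wiley, Strogatz and Girvan show that a ring with uniform finite-range coupling has stable twisted states unless the range is long enough. For power-law rings, Kastner [3] analyzes special families of equilibria. Such studies of explicit states leave open the stability of all the other equilibria.

- The paper [4] "**On the landscape of synchronization networks: a perspective from nonconvex optimization**" by Ling, Xu and Bandeira continues the work of Taylor [5] on dense unweighted graphs. It tests stability along the vectors $(\cos\theta_j)$ and $(\sin\theta_j)$, which we also use. The sufficient connectivity was later lowered to $3/4$ [6] and below [7], and a recent computer-assisted preprint reports the exact value $0.6929\ldots$ [8]. These results do not cover power-law weights.

- In [9] "**Benign landscapes for synchronization on spheres via normalized Laplacian matrices**," McRae extends a theorem of Rakoto Endor and Waldspurger [10]. A weighted network synchronizes if its Laplacian, after some positive diagonal rescaling, has eigenvalue ratio $\lambda_N/\lambda_2<2$. This is the strongest earlier criterion we know for power laws. We show below that on large regular polygons it cannot go beyond $\alpha=2/3$. A different class of weights, those of rank-width one, is treated by Wu [11].

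- In [12] "**Free outer functions in complete Pick spaces**," Aleman, Hartz, McCarthy and Richter develop a factorization theory for positive kernels whose reciprocal has one positive eigenvalue. They do not consider oscillators, but their factorization suggested the comparison lemma below. Our proof uses only linear algebra, in the spirit of Stein's matrix stability criterion.

- **The model and the results.** Let $N\ge2$, let $J_{jk}=J_{kj}>0$ for $j\ne k$, and set $J_{jj}=0$. In a rotating frame, identical Kuramoto oscillators obey
  $$\dot\theta_j=\sum_kJ_{jk}\sin(\theta_k-\theta_j).\tag{1}$$
  With $U_j=e^{i\theta_j}$, this is the case $n=1$ of Lohe's model [13] for $n\times n$ unitary matrices,
  $$\dot U_j=\tfrac12\sum_kJ_{jk}\,(U_k-U_jU_k^*U_j).\tag{2}$$
  It is the gradient flow of
  $$E=\tfrac12\sum_{j<k}J_{jk}\|U_j-U_k\|_F^2=\sum_{j<k}J_{jk}\,(n-\operatorname{Re}\operatorname{tr}U_j^*U_k).$$
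  A state is *synchronized* if all the $U_j$ are equal. The system is *globally synchronizing* if almost every trajectory converges to a synchronized state. Define the reciprocal matrix $D$ by $D_{jk}=1/J_{jk}$ for $j\ne k$ and $D_{jj}=0$.

  **Theorem 1.** *Suppose that $D$ has exactly one positive eigenvalue, counted with multiplicity. Then, for every $n\ge1$, the Hessian of $E$ has a negative eigenvalue at every nonsynchronized equilibrium, and (2) is globally synchronizing. For $n=1$, every nonsynchronized equilibrium satisfies*
  $$\sum_{j<k}J_{jk}\cos(\theta_j-\theta_k)\,[1-\cos(\theta_j-\theta_k)]<0.\tag{3}$$

  **Theorem 2.** *Let $J_{jk}=m_jm_k|x_j-x_k|^{-\alpha}$, where $x_1,\dots,x_N$ are distinct points of $\mathbb R^d$ and $m_j>0$.*

  *(a) If $0\le\alpha\le2$, the conclusions of Theorem 1 hold for all $d$, $N$, positions and weights.*

  *(b) If $\alpha>2$ and $N\ge8+16/(\alpha-2)$, then (1) is not globally synchronizing on the regular $N$-gon with $m_j=1$. The twisted state $\theta_j=2\pi j/N$ is linearly stable modulo rotation.*

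  *(c) If $\alpha>2$, there is also a finite set of collinear points, with $m_j=1$, on which (1) is not globally synchronizing.*

  Thus, in every dimension $d\ge1$, an exponent $\alpha\ge0$ synchronizes all configurations if and only if $\alpha\le2$.

- **A comparison lemma.** Assume the hypothesis of Theorem 1 and fix an equilibrium $(U_j)$. Put $B_j=\sum_kJ_{jk}U_j^*U_k$. Equation (2) reads $U_j^*\dot U_j=\frac12(B_j-B_j^*)$, so each $B_j$ is Hermitian.

  Define two $N\times N$ arrays of $n\times n$ blocks by
  $$L_{jk}=-J_{jk}I,\qquad P_{jk}=J_{jk}(U_j^*U_k-I)\qquad(j\ne k),$$
  with diagonal blocks chosen so that each block row sums to zero. The matrix $L$ is the Laplacian. The matrix $P$ is Hermitian because the $B_j$ are.

  For a block matrix $M$ and $v=(v_1,\dots,v_N)$ with $v_j\in\mathbb C^n$, write $M[v]=\sum_{j,k}v_j^*M_{jk}v_k$. Both $L[v]$ and $P[v]$ are unchanged when the same vector is added to every $v_j$. Also,
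  $$L[v]=\sum_{j<k}J_{jk}|v_j-v_k|^2 .$$

  **Lemma.** *We have $P[v]\ge0$ for all $v$. If $P[v]=0$, then $(U_j-U_k)(v_j-v_k)=0$ for all $j,k$.*

  *Proof. Step 1: an identity.* By the spectral theorem, $D_{jk}=\langle X_j,X_k\rangle$ for vectors $X_j$ in a Minkowski space $\mathbb R^{1+r}$, where
  $$\langle X,Y\rangle=X^0Y^0-\sum_{\sigma=1}^rX^\sigma Y^\sigma .$$
  The vector $(X_j^0)_j$ is an eigenvector for the positive eigenvalue of $D$. By the Perron–Frobenius theorem we may take all $X_j^0>0$. Since $D_{jj}=0$, the $X_j$ lie on the forward light cone.

  Take any $A$ with $\langle A,A\rangle=1$ and $A^0>0$. Then $t_j=\langle A,X_j\rangle$ is positive. In a Lorentz frame with time axis $A$, we have $X_j=t_j(1,p_j)$ with $p_j\in\mathbb R^r$. Setting $w_j=1/t_j$ gives
  $$1-p_j\cdot p_k=w_jw_kD_{jk}\qquad\text{for all }j,k.$$
  Let $p^\sigma v$ denote the family $(p_j^\sigma v_j)_j$. For every block matrix $M$, it follows that
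  $$M[v]-\sum_\sigma M[p^\sigma v]=\sum_{j,k}w_jw_kD_{jk}\,v_j^*M_{jk}v_k .$$
  For all $j,k$, including $j=k$, we have
  $$D_{jk}L_{jk}=(\delta_{jk}-1)I,\qquad D_{jk}P_{jk}=U_j^*U_k-I .$$
  Hence, for $M=P+\tau L$ and $v$ in the subspace $V=\{v:\sum_jw_jv_j=0\}$,
  $$M[v]=\sum_\sigma M[p^\sigma v]+\Big|\sum_jw_jU_jv_j\Big|^2+\tau\sum_jw_j^2|v_j|^2.\tag{4}$$

  *Step 2: positivity.* The subspace $V$ is complementary to the constant families, and $L$ is positive definite on it. Let $-\tau$ be the minimum of $P[v]/L[v]$ over $V\setminus\{0\}$, attained at $v$. Then $M=P+\tau L$ is nonnegative on $V$, hence everywhere, and $M[v]=0$. If $\tau>0$, the right side of (4) is strictly positive, which is a contradiction. So $\tau\le0$ and $P$ is positive semidefinite.

  *Step 3: the equality case.* Suppose $P[v]=0$. Apply (4) with $\tau=0$ to the family $v_j-\bar v$, where $\bar v=\sum_kw_kv_k/\sum_kw_k$. By Step 2,
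  $$\sum_jw_jU_j(v_j-\bar v)=0 .$$
  Multiplying by $\sum_kw_k$ gives
  $$\sum_{j<k}w_jw_k\,c_{jk}=0,\qquad c_{jk}=(U_j-U_k)(v_j-v_k).$$
  Multiplying further by $\prod_lt_l$ gives
  $$\sum_{j<k}c_{jk}\prod_{l\ne j,k}\langle A,X_l\rangle=0.\tag{5}$$
  The $c_{jk}$ do not depend on $A$. The left side of (5) is thus a homogeneous polynomial in $A$ that vanishes on the open forward cone, so it vanishes on all of $\mathbb R^{1+r}$.

  Fix $j<k$. For $l\ne j,k$, the Gram determinant of $X_j,X_k,X_l$ is $2D_{jk}D_{jl}D_{kl}\ne0$, so these three vectors are linearly independent. Therefore $\langle\cdot,X_l\rangle$ is not identically zero on the subspace $\langle A,X_j\rangle=\langle A,X_k\rangle=0$. A real vector space is not a finite union of proper subspaces. Some $A$ in that subspace thus has $\langle A,X_l\rangle\ne0$ for all $l\ne j,k$. At this $A$ only the $(j,k)$ term of (5) survives, so $c_{jk}=0$. ∎

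- **Proof of Theorem 1.** Perturb the equilibrium to $U_je^{is\Phi_j}$, with $\Phi_j$ Hermitian. Expanding to second order gives
  $$\frac{d^2E}{ds^2}\Big|_{s=0}=\sum_j\operatorname{tr}(\Phi_jB_j\Phi_j)-\sum_{j\ne k}J_{jk}\operatorname{tr}(\Phi_jU_j^*U_k\Phi_k)=H[\Phi],$$
  where $H=L-P$. For a family of matrices, $M[\Phi]=\sum_{j,k}\operatorname{tr}(\Phi_j^*M_{jk}\Phi_k)$ denotes the sum of the quadratic form over the columns.

  Let $\Gamma$ run over the $n^2$ matrix units $e_ae_b^{T}$, so that $\sum_\Gamma\Gamma\Gamma^*=nI$. Put $F_j=U_j^*\Gamma$ and $G_j=F_j^*=\Gamma^*U_j$. The families $F+G$ and $i(F-G)$ are Hermitian. They are matrix versions of the test vectors of [4], of the kind used in [14]. By the parallelogram law,
  $$H[F+G]+H[i(F-G)]=2H[F]+2L[G]-2P[G].$$
  Direct substitution gives
  $$\sum_\Gamma H[F]=n\sum_j\operatorname{tr}B_j-n^2\sum_{j\ne k}J_{jk}=-2nE,$$
  $$\sum_\Gamma L[G]=n\sum_{j<k}J_{jk}\|U_j-U_k\|_F^2=2nE .$$
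  These two terms cancel, leaving
  $$\sum_\Gamma\big(H[F+G]+H[i(F-G)]\big)=-2\sum_\Gamma P[G].\tag{6}$$

  By the lemma, every column of every $G$ contributes a nonnegative amount to $\sum_\Gamma P[G]$. If the state is not synchronized, choose $j,k,a,b$ with $(U_j-U_k)_{ab}\ne0$. For $\Gamma=e_ae_b^T$, column $b$ of $G_l$ is $v_l=(U_l)_{ab}\,e_b$. Component $a$ of $(U_j-U_k)(v_j-v_k)$ equals $[(U_j-U_k)_{ab}]^2\ne0$, so the lemma gives $P[v]>0$. Thus (6) is strictly negative, and the Hessian has a negative eigenvalue. For $n=1$ the two directions are $2\cos\theta_j$ and $2\sin\theta_j$, and (6) is eight times the left side of (3).

  The passage to the dynamics is standard; see [14]. Since (2) is an analytic gradient flow on a compact manifold, each trajectory converges to a single equilibrium by Łojasiewicz's theorem. Apply the center-stable manifold theorem [15, Theorem III.7] to the time-one map. Each nonsynchronized equilibrium then has a neighborhood in which the points whose forward orbits never leave form a null set. Countably many such neighborhoods cover these equilibria. An initial condition attracted to one of them therefore lies in a countable union of preimages of null sets under diffeomorphisms, which is null. ∎

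- **Proof of Theorem 2(a), and further long-range couplings.** A real symmetric matrix $\rho$ is of *negative type* if $\sum_{j,k}c_jc_k\rho_{jk}\le0$ for all real $c$ with $\sum_jc_j=0$. Suppose also that $\rho_{jk}>0$ for $j\ne k$ and $\rho_{jj}\ge0$. We claim that $J_{jk}=m_jm_k/\rho_{jk}$ satisfies the hypothesis of Theorem 1.

  Erasing the diagonal of $\rho$ only lowers its quadratic form. The resulting matrix is nonpositive on a hyperplane, so it has at most one positive eigenvalue. It has at least one, being nonzero and traceless. It is congruent to $D$ through $\operatorname{diag}(1/m_j)$, which proves the claim.

  We use Schoenberg's theorem [16]: if $\rho$ is of negative type with zero diagonal, then $(e^{-t\rho_{jk}})$ is positive semidefinite for $t>0$. Consequently $(g(\rho_{jk}))$ is of negative type for every Bernstein function, that is, every
  $$g(s)=a+bs+\int_0^\infty(1-e^{-ts})\,d\nu(t),\qquad a,b\ge0,\quad\nu\ge0 .$$
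  Squared Euclidean distances are of negative type, because
  $$\sum_{j,k}c_jc_k|x_j-x_k|^2=-2\Big|\sum_jc_jx_j\Big|^2\quad\text{when }\sum_jc_j=0 .$$
  The function $s^{\alpha/2}$ is Bernstein for $0\le\alpha\le2$. This proves Theorem 2(a). ∎

  **Corollary 3.** *The conclusions of Theorem 1 also hold for the following couplings.*

  *(i) Softened power laws $J_{jk}=(\varepsilon^2+|x_j-x_k|^2)^{-\alpha/2}$, for $0\le\alpha\le2$.*

  *(ii) Path-length couplings $J_{jk}=\operatorname{dist}(j,k)^{-\alpha}$ on a cycle, a tree, or a Cartesian product of such graphs, for $0\le\alpha\le1$.*

  *(iii) The ring with periodic images, $J_{jk}=\sum_{l\in\mathbb Z}|j-k+lN|^{-\alpha}$, for $1<\alpha\le2$.*

  *Proof.* For (i), take $g(s)=(\varepsilon^2+s)^{\alpha/2}$.

  For (ii), the graph distance is a nonnegative combination of the negative-type matrices $(\mathbf 1_S(j)-\mathbf 1_S(k))^2$. On a cycle one averages over half-circles $S$, on a tree one sums over edge cuts, and on a product one adds the distances. Then take $g(s)=s^\alpha$.

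  For (iii), put $x=2\pi(j-k)/N$ and let $s=2-2\cos x$ be the squared chord length. We use the classical identity
  $$\sum_{l\in\mathbb Z}\frac1{(x+2\pi l)^2+y^2}=\frac{\sinh y}{y\,(s+2\cosh y-2)}.$$
  Its limit $y\to0$ gives $J_{jk}\propto1/s$ for $\alpha=2$. For $1<\alpha<2$, insert $|u|^{-\alpha}\propto\int_0^\infty y^{1-\alpha}(u^2+y^2)^{-1}dy$ to get
  $$J_{jk}\propto\int_0^\infty\frac{y^{-\alpha}\sinh y}{s+2\cosh y-2}\,dy .$$
  This is a Stieltjes function of $s$. The reciprocal of a nonzero Stieltjes function is Bernstein [17, Theorem 7.3], which completes the proof. ∎

- **Proof of Theorem 2(b) and (c).** On the polygon, put $\varphi_k=2\pi k/N$, $c_k=\cos\varphi_k$ and $\delta=(\alpha-2)/2>0$. The state $\theta_k=\varphi_k$ is an equilibrium by symmetry, and its Hessian is circulant. Up to a positive factor, the eigenvalues are $\mu_0=0$ and
  $$\mu_q=\mu_{N-q}=\sum_{k=1}^{N-1}c_k(1-c_k)^{-\delta}f_q(\varphi_k),\qquad1\le q\le N/2,$$
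  where
  $$f_q(\varphi)=\frac{1-\cos q\varphi}{1-\cos\varphi}=\sum_{|l|<q}(q-|l|)e^{il\varphi}\ge0 .$$
  For $-1\le c<1$ we have $c(1-c)^{-\delta}\ge c$. Summing over all $N$ roots of unity and removing the term $f_q(0)=q^2$, we obtain
  $$\mu_q\ge\sum_{k=1}^{N-1}c_kf_q(\varphi_k)=N(q-1)-q^2 .$$
  The right side is concave in $q$. It equals $N-4$ at $q=2$ and $N(N-4)/4$ at $q=N/2$, so $\mu_q>0$ for $2\le q\le N/2$.

  For $q=1$ we also use $c(1-c)^{-\delta}\ge c+\delta c^2$ for $0\le c<1$. There are $2\lfloor N/8\rfloor$ indices in the sum with $c_k\ge1/\sqrt2$. Hence
  $$\mu_1\ge-1+\delta\lfloor N/8\rfloor>0\qquad\text{when }N\ge8+8/\delta .$$
  The Hessian is positive definite modulo rotation, so the rotations of the twisted state attract an open set. This proves (b).

  For (c), let $z_j$ be the vertices of this polygon, and let $z$ be another point of its circumcircle. The inverted points $y_j=(z_j-z)/|z_j-z|^2$ are collinear. With $m_j=|z_j-z|^{-\alpha}$,
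  $$m_jm_k|y_j-y_k|^{-\alpha}=|z_j-z_k|^{-\alpha}.$$
  So this weighted collinear network has a nonsynchronized local minimum, nondegenerate modulo rotation. By the implicit function theorem, the minimum persists for nearby rational weights. After a common rescaling, we may assume that the $m_j$ are integers.

  Replace each $y_j$ by a cluster of $m_j$ distinct points of unit weight on the line, within distance $\varepsilon$ of $y_j$. Let $\theta^*$ give every member of cluster $j$ the phase of $y_j$ in that minimum. Let $E_\kappa$ be the auxiliary energy with pair coupling $|y_j-y_k|^{-\alpha}$ between clusters $j\ne k$, and $\kappa$ inside clusters. Then $\theta^*$ is a critical point of $E_\kappa$.

  The Hessian there has the form $H_0+\kappa L_{\rm in}$, where $L_{\rm in}\succeq0$ is the Laplacian of the intracluster edges. On $\ker L_{\rm in}$, the form $H_0$ is the Hessian of the weighted network, which is positive definite modulo rotation. Thus $H_0+\kappa L_{\rm in}$ is positive definite modulo rotation for some large $\kappa$, which we fix. There is then a closed tube around the rotation orbit of $\theta^*$ that contains no synchronized state, and on whose boundary $E_\kappa\ge E_\kappa(\theta^*)+\eta$ for some $\eta>0$.

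  As $\varepsilon\to0$, the true intracluster couplings exceed $\kappa$, and the other couplings converge to those of $E_\kappa$. The true energy therefore satisfies $E\ge E_\kappa-o(1)$ uniformly, and $E(\theta^*)=E_\kappa(\theta^*)+o(1)$. Since $E$ decreases along the flow, trajectories starting near $\theta^*$ cannot leave the tube when $\varepsilon$ is small. ∎

- **Comparison with the eigenvalue-ratio criterion.** Let $L$ be the scalar Laplacian of the regular polygon with $m_j=1$. Its diagonal entries all equal $\Delta=\sum_kJ_{0k}$. The vectors $(\cos\varphi_k)$ and $(\sin\varphi_k)$ are eigenvectors with eigenvalue $\psi=\sum_kJ_{0k}(1-c_k)$.

  Let $W$ be any positive diagonal matrix, with smallest diagonal entry $w$. By the min–max principle, $W^{-1/2}LW^{-1/2}$ has $\lambda_N\ge\Delta/w$ and $\lambda_2\le\psi/w$. So $\lambda_N/\lambda_2\ge\Delta/\psi$. For $\alpha<1$, as $N\to\infty$,
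  $$\frac{\Delta}{\psi}\longrightarrow\frac{\int_0^\pi(\sin u)^{-\alpha}\,du}{2\int_0^\pi(\sin u)^{2-\alpha}\,du}=\frac{2-\alpha}{2-2\alpha}.$$
  For $\alpha\ge1$ the ratio diverges. The criterion of [9, 10] therefore fails on large polygons for every $\alpha>2/3$, whereas Theorem 2 reaches the exact threshold $\alpha=2$.

- **Unequal frequencies and noise.** The absence of spurious minima has two further consequences for a fixed network.

  **Corollary 4.** *Let $J$ satisfy the hypothesis of Theorem 1.*

  *(i) For any frequencies $\omega_j$ and all sufficiently large $K$, the system $\dot\theta_j=\omega_j+K\sum_kJ_{jk}\sin(\theta_k-\theta_j)$ has exactly one linearly stable phase-locked state modulo rotation. Every other locked state is linearly unstable.*

  *(ii) The spectral gap $\gamma(T)$ of the noisy dynamics $d\theta=-\nabla E\,dt+\sqrt{2T}\,dW$ satisfies $T\log\gamma(T)\to0$ as $T\to0$.*

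  *By contrast, on the polygons of Theorem 2(b) the limit in (ii) is strictly negative.*

  *Proof.* Locked states solve $\nabla E=(\omega-\bar\omega)/K$, where $\bar\omega$ is the mean frequency. Their Jacobian is $-K\nabla^2E$. For large $K$, the implicit function theorem gives exactly one solution modulo rotation in a fixed neighborhood of synchrony, and it is stable. Suppose that other solutions with $\nabla^2E\succeq0$ existed for arbitrarily large $K$. By compactness they would accumulate at a nonsynchronized equilibrium with $\nabla^2E\succeq0$, contradicting Theorem 1. This proves (i).

  For a smooth energy on a compact connected manifold, Holley, Kusuoka and Stroock [18] prove that
  $$-\lim_{T\to0}T\log\gamma(T)=\sup_{\theta,\theta'}\big[h(\theta,\theta')-E(\theta)-E(\theta')+\min E\big].$$
  Here $h(\theta,\theta')$ is the infimum, over paths joining the two points, of the highest energy on the path. Each component of a sublevel set $\{E<c\}$ contains a local minimum, which is synchronized by Theorem 1. The synchronized states form a circle, so every such sublevel set is connected. Hence $h(\theta,\theta')=\max\{E(\theta),E(\theta')\}$, and the supremum is zero. On the polygons of Theorem 2(b), taking $\theta$ twisted and $\theta'$ synchronized makes it positive. ∎

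- **What remains open.** The results give no convergence rate uniform in $N$, and Corollary 4(i) does not bound the required coupling. The exponent $2$ is sharp over all configurations and for large regular polygons, but particular configurations can synchronize beyond it. For the ring with shortest-arc distance, Corollary 3(ii) covers the whole nonsummable range $\alpha\le1$ without locating that ring's own threshold.
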